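\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\X}{\mathcal X}
\newcommand{\V}{\mathcal V}
\newcommand{\pt}{\mathsf{pt}}
\newcommand{\taut}{{[\bullet]}}
\newcommand{\Hom}{\operatorname{Hom}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[The Segre/Verlinde correspondence and quotient singularities]
{The Segre/Verlinde correspondence for surfaces with quotient singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Segre/Verlinde correspondence for the orbifold Hilbert schemes of points of every projective surface with quotient singularities. It holds in all ranks, for arbitrary local groups, and for all numerical types of substacks. For nonsingular surfaces, it reduces to the theorem of G\"ottsche and Mellit. When $\chi(\OO)=1$, in particular for log del Pezzo surfaces, it identifies individual Verlinde numbers with Chern numbers of tautological classes. We also prove this numerical identity for all stack quotients of the projective plane by finite linear groups.
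\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}
A $K$-theory class on a nonsingular projective surface $X$ induces tautological classes on the Hilbert schemes of points $X^{[n]}$. Their top Segre or Chern classes give the Segre numbers, whose study goes back to Lehn \cite{Le}; see \cite{MOP1, MOP2, Vo}. The holomorphic Euler characteristics of their determinants give the Verlinde numbers of Ellingsrud, G\"ottsche and Lehn \cite{EGL}. Guided by strange duality, Johnson \cite{J} predicted that the two generating series determine each other. Marian, Oprea and Pandharipande \cite{MOP1} made the change of variables explicit, and G\"ottsche and Mellit \cite{GM} proved the prediction. Versions for sheaves of higher rank, for Quot schemes, and for torus actions are studied in \cite{GK}, \cite{AJLOP} and \cite{BH}.

The surfaces in all of these works are nonsingular. A surface with quotient singularities also carries nonsingular projective Hilbert schemes, namely those of the associated orbifold. Their topology has received much attention \cite{GNS, BG, BaG, Ga}. We ask whether the Segre/Verlinde correspondence holds for them.

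We show that it does, provided the Segre and Verlinde classes are shifted against each other by a class supported at the singular points. After this shift, the singularities cause no further correction. We know of no earlier formulation or proof of the correspondence in this setting.

\subsection{Hilbert schemes of orbifold surfaces}\label{setup}
By an \emph{orbifold surface} we mean a connected, nonsingular, proper Deligne--Mumford stack $\X$ of dimension $2$ over $\C$, with projective coarse space and only finitely many stacky points. Near a stacky point $p$, the stack is analytically $[\C^2/G_p]$, where the finite group $G_p\subset \mathrm{GL}_2$ acts freely away from the origin. Each projective surface with quotient singularities is the coarse space of a unique orbifold surface. We write $i_p:BG_p\to\X$ for the inclusion, and $\pt\in K^0(\X)$ for the class of an ordinary point.

Let $Z\subset\X$ be a closed substack of dimension $0$. The coordinate ring of its preimage at the origin of the chart at $p$ is a representation $\rho_p$ of $G_p$. The \emph{type} of $Z$ is the pair $(n,\gamma)$ given by
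$$n=h^0(\OO_Z),\qquad \gamma=(\gamma_p),\qquad \gamma_p=\rho_p-\dim\big(\rho_p^{G_p}\big)\cdot\C[G_p]\in R(G_p).$$
Thus each $\gamma_p$ is a virtual representation with no invariant part. The type is locally constant in families. Substacks of type $(n,\gamma)$ are parametrized by a projective scheme $\X^{[n,\gamma]}$, see \cite{OS}. This scheme is nonsingular, since locally it is a product of fixed loci of finite groups in Hilbert schemes of $\C^2$.

Set
$$J=J_\gamma=\OO_\X-\sum_p i_{p*}\gamma_p\in K^0(\X).$$
Since $i_{p*}\C[G_p]$ deforms to an ordinary point, the class of $I_Z$ is algebraically equivalent to $J-n\cdot\pt$. Conversely, the class of $I_Z$ determines the type. Indeed, $n=\chi(\OO_Z)$, and for $g\neq1$ the trace of $g$ on $i_p^*[\OO_Z]$ is its trace on $\gamma_p$ times the nonzero number $\det(1-g\,|\,T_p^\vee)$.

For $\alpha\in K^0(\X)$, the tautological class is
$$\alpha^\taut=\mathrm R\pi_*(\OO_{\mathcal Z}\otimes\alpha),$$
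where $\mathcal Z$ is the universal substack and $\pi$ is the projection to the Hilbert scheme. For each $\gamma$ we form the series
\begin{align*}
\mathsf C_\gamma(\alpha;z)&=\sum_{n\geq0}z^n\int_{\X^{[n,\gamma]}}c\big(\alpha^\taut\big),\\
\mathsf V_\gamma(\beta;w)&=\sum_{n\geq0}w^n\,\chi\big(\X^{[n,\gamma]},\det\beta^\taut\big).
\end{align*}
The first is the Segre series of $-\alpha$, and the second is the Verlinde series of $\beta$.

\subsection{The correspondence}
For an integer $r$, we use the variables and series
\begin{equation}\label{vars}
z=v(1+rv)^{r-1},\quad w=v(1+v)^{r^2-1},\quad
\mathsf A=\frac{(1+v)^{r+1}}{1+rv},\quad \mathsf B=\frac{1+v}{1+rv}.
\end{equation}

\begin{theorem}\label{main}
Let $\X$ be an orbifold surface, and let $\beta\in K^0(\X)$ have rank $r\in\mathbb Z$. For every $\gamma$,
\begin{equation}\label{sv}
\mathsf V_\gamma(\beta;w)=\mathsf A^{\chi(\beta\otimes J_\gamma)}\cdot\mathsf B^{\chi(\OO_\X)}\cdot
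\mathsf C_\gamma\big(\beta+J_\gamma^\vee;z\big).
\end{equation}
\end{theorem}

If $\X$ has no stacky points, then $J_\gamma=\OO_\X$ and \eqref{sv} is the correspondence of \cite{GM}. When $\chi(\OO_\X)=1$, the theorem can be read one Hilbert scheme at a time. The result extends the numerical identity behind Johnson's prediction.

\begin{corollary}\label{num}
Assume $\chi(\OO_\X)=1$, and set $\iota=J_\gamma-n\cdot\pt$. If $\chi(\beta\otimes\iota)=0$, then
\begin{equation}\label{svnum}
\chi\big(\X^{[n,\gamma]},\det\beta^\taut\big)=\int_{\X^{[n,\gamma]}}c\big((\beta+\iota^\vee)^\taut\big).
\end{equation}
\end{corollary}

\begin{example}
The shift by $J_\gamma^\vee$ is visible in the leading coefficient. Let $G_p=\mu_m$ act on both coordinate functions by a faithful character $\xi$. Fix $1\leq j\leq k\leq m-2$, and consider the type of a substack supported at $p$ with
$$\rho_p=1+2\xi+\ldots+k\,\xi^{k-1}+j\,\xi^k.$$
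Here $n=1$. The ideals of this type lie between $\mathfrak m^{k+1}$ and $\mathfrak m^k$, and the Hilbert scheme is the Grassmannian $\mathbb G$ of rank $j$ quotients $\C^{k+1}\to Q$. We have
$$i_p^*J_\gamma=(k+1-j)\,\xi^k+(2j-k)\,\xi^{k+1}-j\,\xi^{k+2}.$$
If $\xi^{-k}$ occurs $b$ times in $i_p^*\beta$, the coefficient of $v$ in \eqref{sv} is the classical identity
$$\chi\big(\mathbb G,(\det Q)^{b}\big)=\int_{\mathbb G}c(Q)^{b+k+1-j}.$$
\end{example}

\begin{example}
Let $\gamma=0$, and let $L$ be any line bundle on $\X$. The bundle $(L\oplus\OO_\X)^\taut$ has rank $2n=\dim\X^{[n,0]}$, and for $n>0$ it has a nowhere vanishing section. Hence $\mathsf C_0(L+\OO_\X;z)=1$, and Theorem \ref{main} with $r=1$ yields
$$\chi\big(\X^{[n,0]},\det L^\taut\big)=\binom{\chi(L)}{n}.$$
This extends \cite[Lemma 5.1]{EGL} to arbitrary Weil divisors on surfaces with quotient singularities.
\end{example}

\subsection{Quotients of the plane}
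Let $\Gamma\subset\mathrm{GL}_3$ be a finite group. The stack $[\PP^2/\Gamma]$ may have curves of stacky points. For $\iota\in K^0([\PP^2/\Gamma])$, let $M_\iota$ be the nonsingular projective scheme of $\Gamma$-invariant finite subschemes $Z\subset\PP^2$ with $[I_Z]=\iota$. Euler characteristics and tautological classes are taken on the stack, so they involve passing to $\Gamma$-invariants.

\begin{theorem}\label{plane}
If $\beta\in K^0([\PP^2/\Gamma])$ satisfies $\chi(\beta\otimes\iota)=0$, then
$$\chi\big(M_\iota,\det\beta^\taut\big)=\int_{M_\iota}c\big((\beta+\iota^\vee)^\taut\big).$$
\end{theorem}

Apart from Theorem \ref{plane}, we do not treat stabilizers along curves. Nor do we evaluate the two sides of \eqref{sv} separately in general.

\subsection{Plan of the paper}
Theorem \ref{plane} is proven in Section \ref{s2}. We write both sides as residues and match them by a substitution of the form $e^x=1+y$. Such a substitution is used in \cite[Section 5]{AJLOP} to match the virtual Segre and Verlinde series of Quot schemes. Here it is carried out in projective coordinates, since our quivers have no framing. For quivers without relations, a closely related identity is due to Derksen, Schofield and Weyman \cite{DSW}.

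Section \ref{s3} shows that resolving a singular point changes each series by a local factor. The argument is a Chern--Weil version of the locality principle of Li \cite{Li} and Rennemo \cite{R}. In Section \ref{s4}, we realize every quotient singularity on a quotient of the plane, and prove Theorem \ref{main} by induction on the orders of the local groups.

\section{A residue calculation and quotients of the plane}\label{s2}

\subsection{Setup}
Consider a finite quiver without oriented cycles, with $q_{ij}$ arrows from the vertex $i$ to the vertex $j$. Fix a dimension vector $d$ and a weight $\theta$ such that
\begin{equation}\label{generic}
\theta(d)=0,\qquad\theta(d')\neq0\ \text{ for all }0<d'<d.
\end{equation}
The moduli space $N$ of $\theta$-stable representations is nonsingular and projective \cite{K}. It carries universal bundles $\V_j$ of ranks $d_j$, defined up to a common twist. Let $M\subset N$ be the zero scheme of a transverse section of
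$$\bigoplus_{i\neq j}\mathcal Hom(\V_i,\V_j)^{\oplus s_{ij}}.$$
Setting $m_{ij}=\delta_{ij}-q_{ij}+s_{ij}$, we have
\begin{equation}\label{tangent}
T_M=\OO_M-\sum_{i,j}m_{ij}\,\V_i^\vee\otimes\V_j\in K^0(M).
\end{equation}
We allow a common twist of the $\V_j$ by a line bundle on $M$. We call them \emph{normalized} if there are rational numbers $\nu_j$ with
$$\sum_j\nu_jd_j=1,\qquad\sum_j\nu_j\,c_1(\V_j)=0\ \text{ in }H^2(M,\mathbb Q).$$

\subsection{Calculation}

\begin{proposition}\label{quiver}
Assume the $\V_j$ are normalized. For integers $\lambda_j$ with $\sum_j\lambda_jd_j=0$,
$$\chi\Big(M,\bigotimes_j(\det\V_j)^{\lambda_j}\Big)=\int_M\prod_jc(\V_j)^{\mu_j},\qquad
\mu_j=\lambda_j-\sum_id_im_{ij}.$$
\end{proposition}

\begin{proof}
We may assume $M$ is nonempty. Let $x_1,\ldots,x_D$ be variables for the Chern roots of all the $\V_j$. Each index $a$ belongs to a vertex, and we write $\lambda_a,\mu_a,\nu_a,q_{ab},m_{ab}$ for the numbers attached to the corresponding vertices. Identify $\C^D/\C\cdot(1,\ldots,1)$ with the hyperplane
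$$\mathfrak t=\Big\{x:\ \sum_a\nu_ax_a=0\Big\}.$$
Let $\Omega$ be the volume form on $\mathfrak t$ obtained by contracting $dx_1\wedge\ldots\wedge dx_D$ with $\sum_a\partial/\partial x_a$.

A holomorphic germ $g$ at $0\in\mathfrak t$, symmetric in the variables of each vertex, defines a cohomology class on $N$. We recall how such classes are integrated. Let $N_T$ be the quotient of the space of representations by the maximal torus, with the same stability. By \eqref{generic}, it is a nonsingular projective toric variety. Martin's formula \cite{Mar} expresses $\int_Ng$ as $1/\prod_jd_j!$ times the integral over $N_T$ of $g$ multiplied by the product of the roots of $\prod_j\mathrm{GL}_{d_j}$. An integral $\int_{N_T}h$ is the Jeffrey--Kirwan residue of $h/\prod(x_b-x_a)^{q_{ab}}$, and this residue is integration against $\Omega$ over a fixed compact cycle \cite[Section 2]{SV}. Inserting the Euler class which cuts out $M$, we obtain
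\begin{equation}\label{residue}
\int_Mg=\int_{\epsilon\Delta}g(x)\prod_{a\neq b}(x_b-x_a)^{m_{ab}}\,\Omega
\end{equation}
for all small $\epsilon>0$. Here $\Delta\subset\mathfrak t$ is a compact cycle with complex coefficients. It is independent of $g$, and it avoids the hyperplanes $x_a=x_b$ for which $q_{ab}>0$.

By Hirzebruch--Riemann--Roch and \eqref{tangent}, the Euler characteristic equals the integral over $\epsilon\Delta$ of
$$\omega=\prod_ae^{\lambda_ax_a}\prod_{a\neq b}\big(1-e^{x_a-x_b}\big)^{m_{ab}}\,\Omega.$$
Set $X_a=e^{x_a}$. Let $\Omega_X$ be the contraction of $dX_1\wedge\ldots\wedge dX_D$ with the Euler field $\sum_aX_a\,\partial/\partial X_a$. Since $m_{aa}=1$, we find
$$\omega=\prod_aX_a^{\mu_a}\prod_{a\neq b}(X_b-X_a)^{m_{ab}}\,\Omega_X.$$
As $\sum_a\lambda_a=0$, this is a rational form on $\PP^{D-1}$.

We now compute $\omega$ in the affine chart $\sum_a\nu_aX_a=1$, writing $X_a=1+y_a$ with $y\in\mathfrak t$. Along the chart, the Euler field is $\sum_a\partial/\partial y_a$ plus a vector field tangent to the chart. Thus $\Omega_X$ restricts to $\Omega$, and
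\begin{equation}\label{omegay}
\omega=\prod_a(1+y_a)^{\mu_a}\prod_{a\neq b}(y_b-y_a)^{m_{ab}}\,\Omega.
\end{equation}
The two coordinate systems are related by
$$y_a=\frac{e^{x_a}}{\sum_b\nu_be^{x_b}}-1=x_a+O(|x|^2),\qquad x\in\mathfrak t.$$
This map moves the points of $\epsilon\Delta$ by $O(\epsilon^2)$, while their distance from the polar hyperplanes is at least a constant times $\epsilon$. For small $\epsilon$, the straight line homotopy from $\epsilon\Delta$ to its image therefore avoids the poles. The form is closed, so we may integrate \eqref{omegay} over $\epsilon\Delta$ itself. By \eqref{residue}, the answer is $\int_M\prod_jc(\V_j)^{\mu_j}$.
\end{proof}

\subsection{Monads}
Write $H=H^0(\PP^2,\OO(1))$. For a subscheme $Z\subset\PP^2$ of length $\ell\geq1$, the spaces
$$D_k=H^1(I_Z(-k)),\qquad k=2,1,0,$$
have dimensions $\ell,\ell,\ell-1$. The other cohomology groups of these three sheaves vanish. Multiplication gives a quiver representation
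\begin{equation}\label{beil}
D_2\otimes H\to D_1,\qquad D_1\otimes H\to D_0,
\end{equation}
subject to the relation that the induced map $D_2\otimes\wedge^2H\to D_0$ is zero. The ideal $I_Z$ is the middle cohomology of the Beilinson monad
\begin{equation}\label{monad}
D_2\otimes\Omega^2_{\PP^2}(2)\to D_1\otimes\Omega^1_{\PP^2}(1)\to D_0\otimes\OO_{\PP^2}.
\end{equation}

We use the following result of Dr\'ezet and Le Potier \cite[Section 2]{DLP}; see \cite{Mai} for the formulation by quivers. The construction above identifies $(\PP^2)^{[\ell]}$ with the moduli space of representations \eqref{beil} which satisfy the relation and are stable for
$$\theta(d')=(d'_1-d'_2)+\varepsilon\big(\ell d'_0-(\ell-1)d'_2\big),\qquad0<\varepsilon\ll1.$$
Stability means that $\theta$ is positive on proper nonzero subrepresentations. This weight satisfies \eqref{generic}. The relation is transverse, since the cokernel of its differential is $\operatorname{Ext}^2(I_Z,I_Z)=0$.

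\begin{proof}[Proof of Theorem \ref{plane}]
There is nothing to prove if $M_\iota$ is empty or if $\iota=\OO$. Otherwise, $\iota$ determines the $D_k$ as representations of $\Gamma$. By \eqref{monad} and the Euler sequence,
\begin{equation}\label{iota}
\iota=-D_2\otimes\big(\wedge^2H-H(1)+\OO(2)\big)+D_1\otimes\big(H-\OO(1)\big)-D_0.
\end{equation}

The $\Gamma$-equivariant maps \eqref{beil} are the representations of a quiver with vertices $(k,\sigma)$, where $\sigma$ runs over the irreducible representations of $\Gamma$. The dimension $d_{k,\sigma}$ is the multiplicity of $\sigma$ in $D_k$. The numbers of arrows and relations are
$$q_{(k,\sigma),(k-1,\tau)}=\dim\Hom_\Gamma(\sigma\otimes H,\tau),\qquad
s_{(2,\sigma),(0,\tau)}=\dim\Hom_\Gamma(\sigma\otimes\wedge^2H,\tau).$$
The weight induced by $\theta$ again satisfies \eqref{generic}. An equivariant representation is stable exactly when the underlying one is, because the maximal destabilizing subrepresentation is $\Gamma$-invariant. The relations remain transverse, because taking invariants is exact.

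A point of the resulting zero scheme $M$ is an ideal sheaf with an equivariant structure of class $\iota$. This structure is the natural one twisted by a character. The character is $\det\iota$, which is trivial. Hence the natural morphism $M_\iota\to M$ is bijective. It is an isomorphism since both schemes are nonsingular.

Let $\mathcal I$ be the universal ideal on $M_\iota\times\PP^2$. We take
$$\V_{k,\sigma}=\Hom_\Gamma\big(\sigma,\mathrm R^1\pi_*\mathcal I(-k)\big),\qquad E_{k,\sigma}=\sigma^\vee\otimes\OO(-k).$$
The classes $E_j$ form a basis of $K^0([\PP^2/\Gamma])$. We have $\V_j=-\mathrm R\pi_*(\mathcal I\otimes E_j)^\Gamma$, so $\V_j$ differs from $E_j^\taut$ by a trivial class.

These bundles are normalized. Indeed, fix $x\in\PP^2$ and expand the induced sheaf as $\bigoplus_{g\in\Gamma}\OO_{gx}=-\sum_j\nu_jE_j$. Then $\sum_j\nu_j\V_j$ is the derived restriction of $\mathcal I$ to $M_\iota\times\{x\}$. It has rank $1$ and trivial determinant.

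Write $\beta=\sum_j\lambda_jE_j$. Then $\sum_j\lambda_jd_j=-\chi(\beta\otimes\iota)=0$, and Proposition \ref{quiver} applies. It remains to identify the exponents. From the values of $q_{ij}$ and $s_{ij}$,
\begin{align*}
\sum_{i,j}d_im_{ij}E_j={}&D_2^\vee(-2)+\big(D_1-D_2\otimes H\big)^\vee(-1)\\
&+\big(D_0-D_1\otimes H+D_2\otimes\wedge^2H\big)^\vee.
\end{align*}
By \eqref{iota}, the right side is $-\iota^\vee$. Thus $\sum_j\mu_jE_j=\beta+\iota^\vee$, as required.
\end{proof}

\section{Cutting and pasting}\label{s3}

\subsection{Setup}
A \emph{datum} $\mathfrak X=(\X,V^+,V^-,\gamma)$ consists of an orbifold surface, two vector bundles on it, and a collection $\gamma$ as in Section \ref{setup}. We set
$$\alpha=V^+-V^-,\qquad\beta=\alpha-J_\gamma^\vee,$$
and abbreviate
$$\mathsf C(\mathfrak X)=\mathsf C_\gamma(\alpha;z),\qquad\mathsf V(\mathfrak X)=\mathsf V_\gamma(\beta;w).$$
Every triple $(\X,\beta,\gamma)$ in Theorem \ref{main} arises from a datum.

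Let $\Sigma$ be a set of stacky points. The \emph{resolution} $\mathfrak X'$ of $\mathfrak X$ along $\Sigma$ is defined as follows. Near each $p\in\Sigma$, we replace $\X$ by the minimal resolution of its coarse space. We push $V^\pm$ forward to the coarse space, pull back to the resolution, and take double duals. We discard the $\gamma_p$ for $p\in\Sigma$. Away from $\Sigma$, nothing changes. The operation $V\mapsto V'$ on vector bundles is an additive functor, and it is local in the analytic topology.

Two data \emph{agree along} $\Sigma$ if $\Sigma$ is identified with a set of stacky points on each of them so that, for every $p\in\Sigma$, the groups $G_p\subset\mathrm{GL}_2$, the representations $i_p^*V^\pm$ and the classes $\gamma_p$ coincide. Equivariant bundles on a small ball are determined by their central fibers. The two data are therefore analytically isomorphic near $\Sigma$.

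\subsection{Locality}

\begin{proposition}\label{cut}
Let $\mathfrak X_1$ and $\mathfrak X_2$ agree along $\Sigma$, and let $\mathfrak X_1'$ and $\mathfrak X_2'$ be their resolutions along $\Sigma$. For $\mathsf F=\mathsf C$ and for $\mathsf F=\mathsf V$,
\begin{equation}\label{four}
\mathsf F(\mathfrak X_1)\cdot\mathsf F(\mathfrak X_2')=\mathsf F(\mathfrak X_1')\cdot\mathsf F(\mathfrak X_2).
\end{equation}
\end{proposition}

\begin{proof}
Fix $N\geq1$. We prove the identity through order $N$. On each of the four surfaces, we consider the substacks of all types $(n,\delta)$ with $n\leq N$, while the classes $\alpha$ and $\beta$ stay fixed. Only finitely many types occur, since $\C[x,y]$ is a finite module over its $G_p$-invariants.

The integrands are
$$c(V^{+\taut})/c(V^{-\taut})\qquad\text{and}\qquad \operatorname{td}(T)\cdot\exp c_1\big(\det\beta^\taut\big),$$
where $T$ is the tangent bundle of the Hilbert scheme. We form $\det\beta^\taut$ from the bundles $V^\pm$ and $\OO$ and from the complexes supported at points which represent the $(i_{p*}\gamma_p)^\vee$. Near a point $Z$ of the Hilbert scheme, the four bundles
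\begin{equation}\label{bundles}
V^{+\taut},\qquad V^{-\taut},\qquad T,\qquad\det\beta^\taut
\end{equation}
depend only on an analytic neighborhood of the support of $Z$. Near a disjoint union $Z_1\sqcup Z_2$, the Hilbert scheme is a product. There the first three bundles are exterior direct sums, and the last is an exterior tensor product.

Using invariant norms in the charts at $\Sigma$, choose a continuous radial function $\varrho$ on each of the four surfaces, with the following properties:
\begin{itemize}
\item[(a)] the region $\{\varrho>0\}$ is the same for $\mathfrak X_i$ and $\mathfrak X_i'$;
\item[(b)] the region $\{\varrho<N+2\}$ is the same for $\mathfrak X_1$ and $\mathfrak X_2$, and also for $\mathfrak X_1'$ and $\mathfrak X_2'$.
\end{itemize}
These identifications respect $\varrho$ and the bundles, and they are compatible on $\{0<\varrho<N+2\}$.

\vskip.08in
\noindent\emph{Step 1: metrics.}
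For $1\leq k\leq N$, let $K_k$ be the closed set of those $Z$ which avoid the shell $\{k<\varrho<k+1\}$ and meet both of its sides. We construct Hermitian metrics on the bundles \eqref{bundles} such that
\begin{itemize}
\item[(i)] near each $Z\in K_k$, they are induced by the metrics for the two parts of $Z$;
\item[(ii)] they agree under (a) near all $Z$ supported in $\{\varrho\geq1\}$;
\item[(iii)] they agree under (b) near all $Z$ supported in $\{\varrho\leq N+1\}$.
\end{itemize}

We begin with $\mathfrak X_1$ and argue by induction on $n$. The two parts of $Z\in K_k$ have smaller $n$, so (i) prescribes a germ of a metric along $K_k$. On $K_k\cap K_l$ the two prescriptions agree: by induction, both are induced by the metrics for the parts into which the two shells divide $Z$. We thus have a germ of a metric along the closed set $\bigcup_kK_k$. A partition of unity extends it to the whole Hilbert scheme.

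We run the same induction for $\mathfrak X_1'$, prescribing (ii) in addition, and for $\mathfrak X_2$, prescribing (iii). These conditions are imposed along closed sets. They are compatible with (i), since the parts of $Z$ lie in any region which contains $Z$. Finally, for $\mathfrak X_2'$ we prescribe (ii) from $\mathfrak X_2$ and (iii) from $\mathfrak X_1'$. Where both conditions apply, both give the metric of $\mathfrak X_1$.

\vskip.08in
\noindent\emph{Step 2: the logarithm.}
Let $\Theta$ be the Chern--Weil form of the integrand for these metrics. Divide each surface into the regions
$$S_0=\{\varrho<1\},\qquad S_k=\{k\leq\varrho<k+1\},\qquad S_{N+1}=\{\varrho\geq N+1\},$$
where $1\leq k\leq N$. Let $U(n_0,\ldots,n_{N+1};\delta)$ be the measurable set of substacks of type $(\sum_kn_k,\delta)$ whose part in $S_k$ has $h^0=n_k$. Modulo terms of total degree greater than $N$ in the $t_k$, define
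$$F=\sum u^\delta\,t_0^{n_0}\cdots t_{N+1}^{n_{N+1}}\int_{U(n_0,\ldots,n_{N+1};\delta)}\Theta.$$
Here $u^\delta=\prod_pu_p^{\delta_p}$ is a formal monomial. The constant term of $F$ is $1$.

Let $1\leq k\leq N$. By (i), the series $F|_{t_k=0}$ is the product of a series in $t_0,\ldots,t_{k-1}$ and a series in $t_{k+1},\ldots,t_{N+1}$. A monomial of $\log F$ which contains both $t_0$ and $t_{N+1}$ must therefore contain every $t_k$. Its degree then exceeds $N$. It follows that
$$\log F=\log F|_{t_{N+1}=0}+\log F|_{t_0=0}-\log F|_{t_0=t_{N+1}=0}.$$
By (iii), the first term on the right is unchanged when the indices $1$ and $2$ are exchanged. By (ii), the other two are unchanged by resolution. Hence
$$F(\mathfrak X_1)\,F(\mathfrak X_2')=F(\mathfrak X_1')\,F(\mathfrak X_2).$$

In this identity the variables $u_p$ with $p\in\Sigma$ are shared by $\mathfrak X_1$ and $\mathfrak X_2$, while their other stacky points carry distinct variables. Each $u_p$ thus occurs in only one factor on either side. Setting all $t_k$ equal and extracting the coefficient of $\prod_pu_p^{\gamma_p}$ gives \eqref{four} through order $N$.
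\end{proof}

The exponents in \eqref{sv} obey the additive form of the same rule.

\begin{lemma}\label{exponents}
In the situation of Proposition \ref{cut}, let $e$ denote either $\chi(\beta\otimes J_\gamma)$ or $\chi(\OO)$. Then $e(\mathfrak X_1)-e(\mathfrak X_1')=e(\mathfrak X_2)-e(\mathfrak X_2')$.
\end{lemma}

\begin{proof}
For a vector bundle $V$, the derived pushforwards of $V$ and $V'$ to the coarse space of $\X$ differ only at $\Sigma$. The difference $\chi(V)-\chi(V')$ is thus a sum of lengths determined by the germs of $V$ along $\Sigma$. This handles $\chi(\OO)$ and $\chi(\alpha)$. With $P_p=i_{p*}\gamma_p$, we have
$$\chi(\beta\otimes J_\gamma)=\chi(\alpha)-\chi(\OO)+\sum_p\chi\big(P_p+P_p^\vee-\alpha\otimes P_p-P_p^\vee\otimes P_p\big).$$
The summand for $p$ depends only on $G_p\subset\mathrm{GL}_2$, $i_p^*\alpha$ and $\gamma_p$.
\end{proof}

\subsection{Point classes}
Let $Y$ be a nonsingular projective surface. Let $\beta\in K^0(Y)$ have rank $r$, and set $\alpha=\beta+\OO_Y$ and $L=\det\beta$. In the variables \eqref{vars}, the formulas of \cite[Theorem 1]{MOP2} and \cite[Theorem 5.3]{EGL} read
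\begin{align}
\mathsf C(\alpha;z)&=\mathsf A^{c_2(\alpha)}\left(\frac{1+rv}{(1+v)^r}\right)^{\chi(L)}
\left(\frac{(1+rv)^{2r}}{(1+v)^{r^2}(1+r^2v)}\right)^{\chi(\OO_Y)/2}\mathsf U_1^{LK_Y}\mathsf U_2^{K_Y^2},\label{mop}\\
\mathsf V(\beta;w)&=(1+v)^{\chi(L)}\left(\frac{(1+v)^{r^2}}{1+r^2v}\right)^{\chi(\OO_Y)/2}\mathsf W_1^{LK_Y}\mathsf W_2^{K_Y^2}.\label{egl}
\end{align}
The series $\mathsf U_i,\mathsf W_i\in1+v\,\mathbb Q[[v]]$ depend only on $r$.

\begin{lemma}\label{point}
Let $\X$ be an orbifold surface, and let $\alpha$ and $\beta$ have ranks $r+1$ and $r$. Then
$$\mathsf C_\gamma(\alpha+\pt;z)=\mathsf A^{-1}\cdot\mathsf C_\gamma(\alpha;z),\qquad
\mathsf V_\gamma(\beta+\pt;w)=\mathsf V_\gamma(\beta;w).$$
\end{lemma}

\begin{proof}
On a nonsingular surface, adding $\pt$ lowers $c_2$ by $1$ and preserves the determinant. The lemma then follows from \eqref{mop} and \eqref{egl}.

In general, let $E_\bullet$ be a finite locally free resolution of the structure sheaf of an ordinary point $x$. Write $E^+$ and $E^-$ for the sums of its even and odd terms. Let $\Sigma$ be the set of all stacky points. The complex is split exact near $\Sigma$. Therefore $E'_\bullet$ is still a resolution of $\OO_x$, and the data
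$$(\X,V^+\oplus E^+,V^-\oplus E^-,\gamma),\qquad(\X,V^+\oplus E^+,V^-\oplus E^+,\gamma)$$
agree along $\Sigma$. Their resolutions live on a nonsingular surface, where the series are invertible and the lemma is known. Proposition \ref{cut} finishes the proof.
\end{proof}

\section{The Segre/Verlinde correspondence}\label{s4}

\subsection{Lagrange inversion}
We first relate the two forms of the correspondence.

\begin{lemma}\label{lagrange}
Assume $\chi(\OO_\X)=1$ and fix $\gamma$. Then \eqref{sv} holds for all $\beta$ if and only if \eqref{svnum} holds for all $n$ and all $\beta$ with $\chi(\beta\otimes\iota)=0$.
\end{lemma}

\begin{proof}
Let $\beta$ have rank $r$, and set $e=\chi(\beta\otimes J)$. For each $n$, the class $\beta_n=\beta+(rn-e)\cdot\pt$ satisfies $\chi(\beta_n\otimes\iota)=0$. Every class with this property is of the form $\beta_n$. Moreover,
$$\beta_n+\iota^\vee=\beta+J^\vee+\big((r-1)n-e\big)\cdot\pt.$$
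By Lemma \ref{point}, equation \eqref{svnum} for $\beta_n$ says that
\begin{equation}\label{coeff}
[w^n]\,\mathsf V_\gamma(\beta;w)=[z^n]\ \mathsf A^{e-(r-1)n}\,\mathsf C_\gamma(\beta+J^\vee;z).
\end{equation}
From \eqref{vars} we compute
$$w=z\,\mathsf A^{r-1},\qquad\frac{dz}{z}=\frac{1+r^2v}{1+rv}\,\frac{dv}{v}=\mathsf B\,\frac{dw}{w}.$$
The right side of \eqref{coeff} is therefore
$$\operatorname{Res}_{v=0}\ \mathsf A^e\,\mathsf C_\gamma(\beta+J^\vee;z)\,w^{-n}\,\frac{dz}{z}
=[w^n]\ \mathsf A^e\,\mathsf B\,\mathsf C_\gamma(\beta+J^\vee;z).$$
Thus \eqref{coeff} is the coefficient of $w^n$ in \eqref{sv}.
\end{proof}

\subsection{Model surfaces}
Let $\Gamma\subset\mathrm{GL}_3$ be a finite group acting faithfully on $\PP^2$. We call the orbifold surface $\mathcal P$ with coarse space $\PP^2/\Gamma$ a \emph{model}.

\begin{proposition}\label{models}
Theorem \ref{main} holds for every model.
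\end{proposition}

\begin{proof}
The map to the coarse space factors through a morphism $f:[\PP^2/\Gamma]\to\mathcal P$, by \cite[Theorem 4.6]{FMN}. Near a point with stabilizer $G$, this morphism is
$$[\C^2/G]\to[(\C^2/R)/(G/R)],$$
where $R\subset G$ is generated by the reflections. The quotient $\C^2/R$ is nonsingular. Hence $f$ is flat, $f_*$ is exact, and $f_*f^*$ is the identity.

Let $\iota=J_\gamma-n\cdot\pt$. Algebraically equivalent classes on $[\PP^2/\Gamma]$ are equal, since the Euler pairing there is perfect. Taking preimages therefore defines an injective morphism
\begin{equation}\label{pull}
\mathcal P^{[n,\gamma]}\to M_{f^*\iota}.
\end{equation}
To see that it is surjective, let $W\in M_{f^*\iota}$, and define $Z\subset\mathcal P$ by $I_Z=f_*I_W$. Then $[I_Z]=\iota$, so $Z$ has type $(n,\gamma)$. The ideals $f^*I_Z\subset I_W$ have the same class, hence they coincide. Thus \eqref{pull} is a bijective morphism of nonsingular projective schemes, and so an isomorphism.

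By the projection formula, $f^*$ preserves Euler characteristics and tautological classes. Theorem \ref{plane} now gives \eqref{svnum} for $\mathcal P$. Since $\chi(\OO_{\mathcal P})=1$, Lemma \ref{lagrange} applies.
\end{proof}

\begin{lemma}\label{exist}
Let $G\subset\mathrm{GL}_2$ be a nontrivial finite group acting freely away from the origin. There is a model $\mathcal P$ with a point $p$ such that
\begin{itemize}
\item[(i)] near $p$, the model is $[\C^2/G]$;
\item[(ii)] all other stabilizers have order less than $|G|$;
\item[(iii)] every representation of $G$ is the fiber at $p$ of a vector bundle on $\mathcal P$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose $G$ is cyclic of order $m$. It acts with weights $(1,a)$, where $1\leq a<m$ and $a$ is prime to $m$. We take the weighted projective stack $\mathcal P=\PP(1,a,m)$, whose coarse space is $\PP^2/(\mu_a\times\mu_m)$. Let $p=[0:0:1]$. The only other possible stacky point has stabilizer $\mu_a$. Sums of the line bundles $\OO(k)$ give (iii).

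If $G$ is not cyclic, let $\Gamma=G$ act on $\PP^2=\PP(\C^2\oplus\C)$, and let $p$ be the origin of $\C^2$. The other points of $\C^2$ have trivial stabilizers. The stabilizer of a point at infinity acts faithfully on the corresponding line in $\C^2$. It is therefore cyclic, and so a proper subgroup of $G$. The stabilizers of $\mathcal P$ at infinity are quotients of these groups, which proves (ii). For (iii), we use the bundles $f_*(\sigma\otimes\OO_{\PP^2})$, noting that $f$ is an isomorphism near $p$.
\end{proof}

\subsection{The general case}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $r$. For a datum $\mathfrak X$, write $\mathsf R(\mathfrak X)$ for the right side of \eqref{sv}. We must show $\mathsf V(\mathfrak X)=\mathsf R(\mathfrak X)$. By Proposition \ref{cut} and Lemma \ref{exponents}, the relation \eqref{four} holds for $\mathsf R$ as well as for $\mathsf V$.

For a nonsingular surface $Y$, the claim is the theorem of \cite{GM}. It also follows quickly from the above. Riemann--Roch gives $\chi(\beta)=\chi(L)+(r-1)\chi(\OO_Y)-c_2(\beta)$. Then \eqref{mop} and \eqref{egl} yield
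$$\mathsf V/\mathsf R=(\mathsf W_1/\mathsf U_1)^{LK_Y}\cdot(\mathsf W_2/\mathsf U_2)^{K_Y^2}.$$
By Proposition \ref{models}, this ratio is $1$ for $Y=\PP^2$ and every $L$. Hence $\mathsf W_i=\mathsf U_i$.

For a general datum, let $m$ be the largest order of a stabilizer, and let $k$ be the number of points where it is attained. We argue by lexicographic induction on $(m,k)$. The case $m=1$ was just treated. If $m>1$, choose a point $p$ with $|G_p|=m$, and let $\mathcal P$ be the model given by Lemma \ref{exist} for $G_p$. Choose bundles on $\mathcal P$ with the same fibers at $p$ as $V^+$ and $V^-$. Assign $\gamma_p$ to $p$, and $0$ to the other stacky points. The resulting datum $\mathfrak P$ agrees with $\mathfrak X$ along $\{p\}$. Resolving along $\{p\}$, we obtain
\begin{align*}
\mathsf V(\mathfrak X)\cdot\mathsf V(\mathfrak P')&=\mathsf V(\mathfrak X')\cdot\mathsf V(\mathfrak P),\\
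\mathsf R(\mathfrak X)\cdot\mathsf R(\mathfrak P')&=\mathsf R(\mathfrak X')\cdot\mathsf R(\mathfrak P).
\end{align*}
We have $\mathsf V=\mathsf R$ for $\mathfrak P$ by Proposition \ref{models}, and for $\mathfrak X'$ and $\mathfrak P'$ by induction. Since $\gamma=0$ for $\mathfrak P'$, the series $\mathsf V(\mathfrak P')$ has constant term $1$ and may be cancelled. Thus $\mathsf V(\mathfrak X)=\mathsf R(\mathfrak X)$.
\end{proof}

Corollary \ref{num} follows from Theorem \ref{main} and Lemma \ref{lagrange}.

\end{document}
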